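\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\M{{\mathcal M}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{On five vectors that cannot be realized\\ by positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ vectors, no two of which form an obtuse angle. Must there be
positive semidefinite matrices with the same inner products? Frenkel and
Weiner showed that the answer is yes for $n\le4$ and no for $n\ge5$, and that
it remains no when matrices are replaced by elements of a von Neumann algebra
with a faithful trace. We give a simpler proof that their five vectors have
no realization. It consists of one substitution, and uses three right angles
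and a single linear relation.

We also include a self-contained proof of the classical case $n\le4$, and
short proofs of their two theorems separating realizability from
{\it positive factorization}.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\M$ be a von Neumann algebra with a faithful trace $\tau:\M\to\CC$. This
means that $\tau$ is linear, $\tau(XY)=\tau(YX)$, and $\tau(X^*X)>0$ whenever
$X\ne0$. A {\it realization} of vectors $\bv_1,\dots,\bv_n$ of a Euclidean
space is a family of positive (semidefinite) elements $A_1,\dots,A_n\in\M$
such that
\[
\tau(A_jA_k)=\langle\bv_j,\bv_k\rangle\qquad(j,k=1,\dots,n).
\]
On $M_d(\CC)$ we use $\tau=\frac1d\Tr$; the normalization does not affect the
existence of a realization.

A realizable configuration is {\it non-obtuse}: all its inner products are
nonnegative. The main theorem of Frenkel and Weiner \cite{FW} determines for
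which $n$ the converse holds.
\begin{quote}\it
Every non-obtuse configuration of $n\le4$ vectors has a realization in
$M_4(\CC)$. For every $n\ge5$, some non-obtuse configuration of $n$ vectors
in $\RR^3$ has no realization in any $(\M,\tau)$.
\end{quote}
They obtain the first assertion by quoting a classical theorem. Their
contribution is the second, for which they use five vectors pointing to the
vertices of a regular pentagon. The purpose of this note is to simplify the
proof of that assertion.

\subsection{Relation to earlier proofs and main results}

The proof of \cite[Theorem 3.1]{FW} rests on two standard observations:
orthogonal positive elements have product zero, and a realization inherits
the linear relations among the vectors. It then expands $\bv_{k\pm1}$ in the
basis $\bv_k,\bv_{k+2},\bv_{k-2}$. Doing so for two adjacent values of $k$
shows that $A_0$ and $A_1$ commute and that $A_0^2$, $A_1A_0$ and $A_1^2$ are
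proportional. Uniqueness of the positive square root makes $A_0$ and $A_1$
proportional, hence also $\bv_0$ and $\bv_1$, which is false.

Later work has placed the example within more general results. Laurent and
Piovesan \cite{LP} proved that if a Gram matrix is supported on a cycle and
has a realization by matrices, then it has a {\it positive factorization}
$B^TB$ with $B$ entrywise nonnegative. Combined with the copositivity of the
Horn matrix, this gives a second proof for $\M=M_d(\CC)$. Prakash, Sikora,
Varvitsiotis and Wei \cite{PSVW} generalized the construction of \cite{FW} to
a criterion that covers longer odd cycles. Gouveia and Louren\c{c}o \cite{GL}
extended the matrix case to all non-simplicial self-dual polyhedral cones.

In Section 3 we keep the vectors and the two standard observations from
\cite{FW}, and replace the rest of the argument by one line. A diagonal of
the pentagon is parallel to a side, so $A_1=A_4+\lambda A_2-\lambda A_3$ for
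some real $\lambda$. When this is substituted for the second $A_1$ in
$A_0A_1A_1A_0$, every term vanishes. Thus $A_1A_0=0$, although its trace
should be positive. There is no need to expand in bases, to prove commutation
or proportionality, or to invoke uniqueness of square roots. The argument
also needs only three of the five right angles, and so applies to
configurations that the original one does not reach. We are not aware of an
earlier appearance of it.

Section 3 can be read on its own. Section 2 supplies the remaining results of
\cite{FW}, so that nothing has to be quoted. Theorem \ref{four}, which
settles $n\le4$, is due to Maxfield and Minc \cite{MM}; see also Gray and
Wilson \cite{GW}. Its proof uses a familiar device from the theory of
positive factorization \cite{BS}, that of subtracting a multiple of one
vector from another. Theorem \ref{cone} is \cite[Theorem 2.1]{FW}, proved
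here by the usual recursion for Clifford generators; a simplified proof was
already given in \cite{PSVW}. We claim no novelty for these two proofs.
Theorem \ref{hexagon} is \cite[Theorem 2.2]{FW}, where we replace the
original sign and parity argument by counting zeros. Further examples of that
kind appear in \cite{FGPRT,PSVW}.

\section{Embeddings via diagonal and block matrices}

If $\bv_1,\dots,\bv_4$ have nonnegative coordinates in an orthonormal basis
of $\RR^4$, then the diagonal matrices formed from these coordinates,
multiplied by $2$, realize them in $M_4(\CC)$. Smaller configurations can be
padded with zero vectors. The following theorem therefore settles the case
$n\le4$.

\begin{theorem}\label{four}
The Gram matrix $G$ of a non-obtuse configuration $\bv_1,\dots,\bv_4$ equals
$B^TB$ for some entrywise nonnegative $4\times4$ matrix $B$.
\end{theorem}

\begin{proof}
It suffices to factor $G+\varepsilon I$ for $\varepsilon>0$, because the
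factors stay bounded as $\varepsilon\to0$. So assume that the $\bv_k$ form a
basis of $\RR^4$. Consider the non-obtuse quadruples of unit vectors
$\bu_1,\dots,\bu_4$ whose convex cone contains every $\bv_k$. They form a
nonempty set, which is compact since $\bv_k=\sum c_j\bu_j$ with $c_j\ge0$
forces $\sum c_j^2\le|\bv_k|^2$. Choose one that maximizes
$|\det(\bu_1,\dots,\bu_4)|$; the maximum is positive. It is enough to find an
orthonormal basis in which the $\bu_k$ have nonnegative coordinates.

Write $i\sim j$ if $i\ne j$ and $\langle\bu_i,\bu_j\rangle>0$. Whenever
$i\sim j$, there is a $k$ with $j\sim k$ and $\bu_i\perp\bu_k$. Otherwise,
for small $t>0$, the vector $\bu_i-t\bu_j$ would have length less than $1$
and nonnegative inner product with each $\bu_k$. Normalizing it and putting
it in place of $\bu_i$ would enlarge both the cone and $|\det|$.

If the $\bu_k$ are orthonormal, we are done. If not, start from a pair
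$i\sim j$ and apply the preceding paragraph three times. After relabelling,
this gives
\[
1\sim2\sim3\sim4\sim1,\qquad \bu_1\perp\bu_3,\qquad \bu_2\perp\bu_4 .
\]
Let $q(\bx)=\langle\bu_2,\bx\rangle\langle\bu_4,\bx\rangle$. The sum of $q$
over any orthonormal basis is $\langle\bu_2,\bu_4\rangle=0$. On the unit
circle of the plane $\{\bu_1,\bu_3\}^\perp$, the function $q$ vanishes at a
vector orthogonal to $\bu_2$, so it equals $-q(\bu_1)-q(\bu_3)$ a quarter
turn away. Both $q(\bu_1)$ and $q(\bu_3)$ are positive. By continuity, this
plane has an orthonormal basis $\bw_1,\bw_3$ with $q(\bw_1)=-q(\bu_1)$, and
then also $q(\bw_3)=-q(\bu_3)$.

For $i=1,3$, these equations say that the projections of $\bu_2$ and $\bu_4$
to $\operatorname{span}(\bu_i,\bw_i)$ are orthogonal. Both projections have
positive inner product with $\bu_i$. The four projections, normalized, form
the required basis.
\end{proof}

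Any number of vectors can be realized if they lie in the cone
\[
C_n=\{(c,\bx)\in\RR\oplus\RR^{n-1}: c\ge|\bx|\}
\]
of half-angle $\pi/4$.

\begin{theorem}\label{cone}
For $d=2^{\lfloor n/2\rfloor}$, some real linear isometry $\phi$ from $\RR^n$
to the self-adjoint part of $M_d(\CC)$ sends every vector of $C_n$ to a
positive matrix.
\end{theorem}

\begin{proof}
Define real linear maps $L_k:\CC^k\to M_{2^k}(\CC)$ by $L_0=0$ and
\[
L_{k+1}(\bx,z)=
\begin{pmatrix}L_k(\bx)&zI\\ \bar zI&-L_k(\bx)\end{pmatrix}.
\]
By induction, $L_k(\bx)$ is self-adjoint, has trace zero, and has square
$|\bx|^2I$. Take $k=\lfloor n/2\rfloor$, regard $\RR^{n-1}$ as a real
subspace of $\CC^k$, and set $\phi(c,\bx)=cI+L_k(\bx)$. Then
$\tau(\phi(c,\bx)^2)=c^2+|\bx|^2$, and each eigenvalue of $\phi(c,\bx)$ is
$c\pm|\bx|$.
\end{proof}

In particular, the six vectors
\[
\bv_k=\left(1,\cos\frac{\pi k}3,\sin\frac{\pi k}3\right)\in C_3
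\qquad(k\in\ZZ/6\ZZ)
\]
have a realization in $M_2(\CC)$. Their Gram matrix nevertheless has no
positive factorization.

\begin{theorem}\label{hexagon}
No orthant $\RR^d_{\ge0}$ contains six vectors with the same Gram matrix as
$\bv_0,\dots,\bv_5$.
\end{theorem}

\begin{proof}
Such vectors would be the images of the $\bv_k$ under a linear isometry
$T:\RR^3\to\RR^d$. Since $\bv_k\perp\bv_{k+3}$, the nonnegative vectors
$T\bv_k$ and $T\bv_{k+3}$ have disjoint supports. Each coordinate of $T$
therefore vanishes on at least three of the $\bv_k$. Any three of them span
$\RR^3$, because three points of a circle are never collinear. Hence $T=0$,
which is absurd.
\end{proof}

\section{Five vectors which have no realization}

The configuration of \cite{FW} is
\[
\bv_k=\left(\sqrt{\cos\frac\pi5},\ \cos\frac{2\pi k}5,\
\sin\frac{2\pi k}5\right)\qquad(k\in\ZZ/5\ZZ).
\]
The inner product
$\langle\bv_j,\bv_k\rangle=\cos\frac\pi5+\cos\frac{2\pi(j-k)}5$ is zero for
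$j-k=\pm2$ and positive otherwise. Both $\bv_1-\bv_4$ and $\bv_2-\bv_3$ are
nonzero multiples of $(0,0,1)$, so for some real $\lambda$,
\begin{equation}\label{relation}
\bv_1=\bv_4+\lambda\bv_2-\lambda\bv_3 .
\end{equation}

\begin{theorem}\label{pentagon}
The vectors $\bv_0,\dots,\bv_4$ have no realization in any von Neumann
algebra $\M$ with a faithful trace $\tau$.
\end{theorem}

\begin{proof}
Suppose that $A_0,\dots,A_4$ is a realization. If $A,B\ge0$ and $\tau(AB)=0$,
then $X=\sqrt A\sqrt B$ satisfies $\tau(X^*X)=\tau(AB)=0$, so
$AB=\sqrt A\,X\sqrt B=0$. Thus
\[
A_1A_4=A_2A_0=A_3A_0=0 .
\]
For real $c_k$ we have $\tau\big((\sum c_kA_k)^2\big)=|\sum c_k\bv_k|^2$, so
the $A_k$ also satisfy \eqref{relation}. Therefore
\[
(A_1A_0)^*(A_1A_0)=A_0A_1\,(A_4+\lambda A_2-\lambda A_3)\,A_0=0 .
\]
Hence $A_1A_0=0$, contradicting
$\tau(A_1A_0)=\langle\bv_1,\bv_0\rangle>0$.
\end{proof}

Repeating one of the vectors gives an example for every $n>5$. Together with
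Theorem \ref{four}, this proves the theorem stated in the introduction.

\medskip\noindent
{\bf Remark.} The same proof applies word for word, with $\lambda=2$, to the
non-obtuse configuration
\[
\bv_0=(1,0,0),\quad \bv_1=(1,1,0),\quad \bv_2=(0,2,2),\quad
\bv_3=(0,1,3),\quad \bv_4=(1,-1,2).
\]
Here $\bv_0$ is the only vector orthogonal to two others, whereas the
argument of \cite{FW} requires two such vectors.

\end{document}
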